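\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\zav}{\hat{\zeta}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rsum}{\sideset{}{^*}\sum}

\title[Modular forms of level $N$ and modified double zeta values]{Modular forms of level $N$ and the relations among $q$-analogues of modified double zeta values}
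\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann expressed the Hecke eigenforms of level one through $q$-analogues of modified double zeta values and Lambert series. We extend his formula to all cusp forms of weight $k\geq2$ for $\Gamma_1(N)$ and prove its converse. Apart from explicit sum formulas, every combination of the $q$-analogues of level $N$ which is quasimodular up to a Lambert series comes from even period polynomials. This determines all their linear relations modulo Lambert series. Beyond the sum formulas, relations occur only in weight two, where they come from the newforms with vanishing central $L$-value.
\end{abstract}
\maketitle

\section{Introduction}

Bachmann \cite{B} discovered that the modified double zeta values
\[ \zav(r,s)=\sum_{0<n<m<2n}\frac1{m^rn^s} \]
satisfy counterparts of the period polynomial relations of Gangl, Kaneko and Zagier \cite{GKZ}. The one belonging to the cusp form $\Delta$ reads
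\begin{equation}\label{eq:delta}
\begin{split}
14\zav(3,9)+42\zav(4,8)+75\zav(5,7)+95\zav(6,6)&\\
{}+84\zav(7,5)+42\zav(8,4)&=\tfrac{1639}{176896}\,\zeta(12).
\end{split}
\end{equation}
Behind it is an identity of $q$-series. By \cite[Theorem 1.1]{B}, a cuspidal Hecke eigenform for $\SL_2(\Z)$ is, up to a Lambert series, the combination of $q$-analogues $\zav_q(r,s)$ prescribed by its even period polynomial. We extend this theorem to all levels and all weights $k\geq2$, and we prove its converse.

Fix $N\geq1$ and put $e(z)=e^{2\pi iz}$, $q=e(\tau)$ and $\eta=e(1/N)$. Let $A_N$ be the set of elements of order $N$ in $(\Z/N\Z)^2$. With $F_r(t)=\frac1{(r-1)!}\sum_{d>0}d^{r-1}t^d$, the \emph{$q$-analogues of level $N$} and weight $r+s$ are
\[ \zav_q(r,s;\alpha,\beta)=\sum_{0<n<m<2n}F_r(\eta^\alpha q^m)F_s(\eta^\beta q^n)\qquad(r,s\geq1,\ (\alpha,\beta)\in A_N). \]
For $N=1$ these are the series $\zav_q(r,s)$ of \cite{B}. Let $V_{k,N}$ be the space of functions
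\[ P(x,y)=\sum_{(\alpha,\beta)\in A_N}\eta^{\alpha x+\beta y}P^{\alpha,\beta}(x,y) \]
on $\Z^2$, where the $P^{\alpha,\beta}$ are homogeneous complex polynomials of degree $k-2$. It is stable under $\GL_2(\Z)$. We define numbers $c^{\alpha,\beta}_{r,s}(P)$ and a $q$-series $Z(P)$ by
\begin{align*}
P(x,x+y)&=\sum c^{\alpha,\beta}_{r,s}(P)\,\eta^{\alpha x+\beta y}\frac{x^{r-1}y^{s-1}}{(r-1)!\,(s-1)!},\\
Z(P)&=\sum c^{\alpha,\beta}_{r,s}(P)\,\zav_q(r,s;\alpha,\beta),
\end{align*}
summed over $r+s=k$ and $(\alpha,\beta)\in A_N$. Thus $\bigoplus_kV_{k,N}$ parametrizes all linear combinations of the $q$-analogues of level $N$.

A \emph{quasi-polynomial} is a function on $\Z^d$ which is a polynomial on each residue class modulo some integer, its period. We write $\cL$ for the space of \emph{Lambert series} $\sum_{a,b>0}\phi(a,b)q^{ab}$ with $\phi$ a quasi-polynomial. It contains the series
\[ R(P)=\sum_{a,n>0}\Big((a-1)P(0,n)+\sum_{-n/2<h\leq n/2}P(h,n)\Big)q^{an}\qquad(P\in V_{k,N}). \]
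Finally, let $S_k(N)=S_k(\Gamma_1(N))$.

\begin{theorem}\label{thm:1}
Let $k\geq2$ and let $f\in S_k(N)$ have even period polynomial $P_f\in V_{k,N}$ (see \eqref{eq:pf}). Then $f^\sharp=\sum_{n>0}L(T_nf,k-1)q^n$ lies in $S_k(N)$, and
\[ \frac{(k-2)!}{(-2\pi i)^{k-1}}\,\tau^{-k}f^\sharp\Big(\frac{-1}{N\tau}\Big)=2Z(P_f)+R(P_f). \]
\end{theorem}

A normalized eigenform of all $T_n$ has $f^\sharp=L(f,k-1)f$. For $N=1$ one recovers Bachmann's theorem by subtracting a multiple of the sum formula in Theorem \ref{thm:3} below.

Our main result is the converse. Let $\cM$ be the span of all quasimodular forms of all integral weights for all groups $\Gamma_1(N')$. Put $\partial D(x,y)=D(x,y)-D(y,x)$ and
\[ B_{k,N}=\{\partial D\mid D\in V_{k,N},\ D(x+y,y)=D(x,y)\}. \]
For $P\in B_{k,N}$, Lemma \ref{lem:tel} writes $Z(P)$ as a Lambert series. We call these identities the \emph{sum formulas}. Decompose $S_2(N)=S^0(N)\oplus S^\times(N)$, where the summands are spanned by the forms $g(d\tau)$ with $g$ a newform satisfying $L(g,1)=0$ and $L(g,1)\neq0$ respectively.

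\begin{theorem}\label{thm:2}
Let $N\geq1$ and $P=\sum_kP_k\in\bigoplus_{k\geq2}V_{k,N}$.
\begin{enumerate}[i)]
\item $Z(P)\in\cM+\cL$ if and only if for every $k$ there is an $f_k\in S_k(N)$ with $P_k-P_{f_k}\in B_{k,N}$. The $f_k$ are unique.
\item $Z(P)\in\cL$ if and only if, in addition, $f_2\in S^0(N)$ and $f_k=0$ for all $k\geq3$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:1}
Let $\mathcal Z_{k,N}\subset\C[[q]]/\cL$ be the span of the $q$-analogues of weight $k$ and level $N$.
\begin{enumerate}[i)]
\item The sum $\sum_k\mathcal Z_{k,N}$ is direct, and
\[ \dim\mathcal Z_{k,N}=(k-1)|A_N|-\sum_{d\mid N}\varphi(d)\varphi(N/d)+\delta_{k,2}\big(1-\dim S^0(N)\big). \]
\item A cusp form in $\cM$ lies in $\sum_k\mathcal Z_{k,N}$ modulo $\cL$ if and only if it belongs to $S^\times(N)$ or to some $S_k(N)$ with $k\geq3$.
\item Bachmann's series $\zav_q(r,s)$, $r,s\geq1$, are linearly independent over $\C$.
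\end{enumerate}
\end{corollary}

Let $\zav(r,s;\alpha,\beta)$ be the part of the sum $\zav(r,s)$ with $(m,n)\equiv(\alpha,\beta)\bmod N$, and let $\zeta(k;\beta)=\sum_{0<n\equiv\beta\,(N)}n^{-k}$. Letting $q$ tend to $\eta^{-1}$ extends \eqref{eq:delta} to level $N$.

\begin{corollary}\label{cor:2}
For $k\geq3$ and $f\in S_k(N)$,
\[ \sum c^{\alpha,\beta}_{r,s}(P_f)\,\zav(r,s;\alpha,\beta)=-\frac{(k-1)!}2\sum_{\beta\in(\Z/N\Z)^\times}\zeta(k;\beta)\int_{-1/2}^{1/2}P_f^{0,\beta}(x,1)\,dx. \]
\end{corollary}

In level one there is a single sum formula in each weight $k\geq3$. It is proved in \cite[Theorem 1.3]{B} for even $k$, and was observed there numerically for odd $k$.

\begin{theorem}\label{thm:3}
For every $k\geq3$,
\[ 2(k-2)!\sum_{\substack{r+s=k\\r\geq1,\,s\geq2}}\zav_q(r,s)=\sum_{a,n>0}\Big(\sum_{-n/2<h\leq n/2}|h|^{k-2}-(a-1)n^{k-2}\Big)q^{an}. \]
\end{theorem}

Like Bachmann's theorem, Theorem \ref{thm:1} is a relative of Manin's coefficient formula \cite{Man}, of which Merel \cite{Me} and Pa\c sol and Popa \cite{PP} gave versions for $\Gamma_1(N)$. A map like $f\mapsto f^\sharp$, and the condition $L(g,1)\neq0$, occur in the work of Borisov and Gunnells \cite{BG1,BG2} on products of Eisenstein series. For ordinary double zeta values, Hirose \cite{Hi} obtained period polynomial relations of level $N$, also indexed by $A_N$, and Tasaka \cite{T1} wrote eigenforms of level one in terms of double Eisenstein series. See \cite{T2} for a survey and \cite{YZ} for the corresponding $q$-series of level $N$. Converse statements are known in formal spaces defined by generators and relations: see \cite{GKZ,Hi}, and the characterization of formal quasimodular forms through a coaction by Bachmann and Burmester \cite{BB}. Theorem \ref{thm:2} concerns the $q$-series themselves, and its proof is analytic.

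Section \ref{sec:q} treats limits and sum formulas. Section \ref{sec:per} contains what we need on period polynomials and Hecke operators. In Section \ref{sec:poles} we compute the poles of the twisted $L$-series of $Z(P)$, which obstruct modularity. The main results are proved in Section \ref{sec:proofs}, where we also show that Theorem \ref{thm:2} fails if the levels $1$ and $2$ are mixed.

\section{$q$-analogues of level $N$ and sum formulas}\label{sec:q}

Expanding $F_r$ and $F_s$ gives
\begin{equation}\label{eq:Z}
Z(P)=\sum_{\substack{0<n<m<2n\\x,y>0}}P(x,x+y)q^{mx+ny}=\sum_{\substack{a>c>0\\d>b>0}}P(b,d)q^{ad+bc}.
\end{equation}
We use $Z(P)$ and $R(P)$ for arbitrary functions $P$ on $\Z\times\Z_{>0}$.

\begin{lemma}\label{lem:lim}
Let $k=r+s\geq3$ and $q=\eta^{-1}e^{-t}$. As $t\to0^+$,
\[ t^k\zav_q(r,s;\alpha,\beta)\to\zav(r,s;\alpha,\beta),\qquad t^k\sum_{a>0}F_k(\eta^\beta q^a)\to\zeta(k;\beta). \]
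The $q$-analogues of smaller weight, and $\sum_{a,n>0}an^{k-2}|q|^{an}$, are $o(t^{-k})$.
\end{lemma}
\begin{proof}
For a root of unity $\xi$, the quantity $t^rF_r(\xi e^{-mt})$ is $O(m^{-r}e^{-mt/2})$. It tends to $m^{-r}$ if $\xi=1$ and to $0$ otherwise. Dominated convergence gives the limits. The same bound shows that the remaining series are $O(t^{1-k}\log\frac1t)$.
\end{proof}

The next lemma uses the link between \eqref{eq:Z} and the Euclidean algorithm, which goes back to Heilbronn \cite{He}.

\begin{lemma}\label{lem:tel}
Let $D,P$ be functions on $\Z\times\Z_{>0}$ with $D(x+y,y)=D(x,y)$, and with $P(x,y)=\partial D(x,y)$ for $x,y>0$. Then
\begin{equation}\label{eq:tel1}
Z(P)=\sum_{a,n>0}\Big(\sum_{0<h<n/2}D(n,h)-\Big\lfloor\frac{a-1}2\Big\rfloor D(0,n)\Big)q^{an}.
\end{equation}
If moreover $D$ and $P$ are even in $x$ and $P(0,n)=D(0,n)$, then
\begin{equation}\label{eq:tel2}
2Z(P)+R(P)=\sum_{a,n>0}\ \sum_{h\bmod n}D(h,n)q^{an}.
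\end{equation}
\end{lemma}
\begin{proof}
We have $Z(P)=\Sigma_1-\Sigma_2$, where $\Sigma_1$ is the sum of $D(b,d)q^{ad+bc}$ over $a>c>0$, $d>b>0$, and $\Sigma_2$ is its sum over $c>a>0$, $b>d>0$. In $\Sigma_2$ replace $(a,b)$ by $(a+jc,b-jd)$ with $j=\lfloor b/d\rfloor$. The summand is unchanged, and the range becomes
\[ a>c>0,\quad c\nmid a,\quad0\leq b<d,\quad a>2c\ \text{ if }b=0. \]
After cancellation there remain the terms of $\Sigma_1$ with $c\mid a$ and those of $\Sigma_2$ with $b=0$. Add to both the terms with $b=0$, $c\mid a$, $a>2c$. With $n=ad/c+b$, the first sum becomes $\sum_{c>0}\sum_{n>2d>0}D(n,d)q^{cn}$. The second becomes $\sum_{a>2c>0}\sum_{d>0}D(0,d)q^{ad}$. This proves \eqref{eq:tel1}.

Under the further assumptions,
\[ \sum_{-n/2<h\leq n/2}(D-P)(h,n)=2\sum_{0<h<n/2}D(n,h)+\one_{2\mid n}D(0,n/2). \]
So the two sides of \eqref{eq:tel2} differ by $\sum_{a,n}(\one_{2\mid n}D(0,n/2)-\one_{2\mid a}D(0,n))q^{an}=0$.
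\end{proof}

\begin{lemma}\label{lem:B}
We have $Z(B_{k,N})\subset\cL$ and $\dim B_{k,N}=\sum_{d\mid N}\varphi(d)\varphi(N/d)-\delta_{k,2}$.
\end{lemma}
\begin{proof}
The inclusion follows from \eqref{eq:tel1}. If $D\in V_{k,N}$ is invariant under $x\mapsto x+y$, then each $D^{\alpha,\beta}$ is invariant under $x\mapsto x+Ny$, hence equals $c_{\alpha,\beta}y^{k-2}$. The invariance of $D$ then means $c_{\alpha,\beta}=c_{\alpha,\alpha+\beta}$. There are $\varphi(N/d)\varphi(d)$ orbits with $\gcd(\alpha,N)=d$. If $\partial D=0$, then $D=0$ for $k>2$. For $k=2$ it means that all $c_{\alpha,\beta}$ are equal, as $\SL_2(\Z)$ is transitive on $A_N$.
\end{proof}

\section{Period polynomials and Hecke operators of level $N$}\label{sec:per}

We write $(f|\gamma)(\tau)=(c\tau+d)^{-k}f(\gamma\tau)$ for a matrix $\gamma$ with bottom row $(c,d)$. For $f\in S_k(N)$ and $u\in A_N$ put $f_u=f|\gamma$, where $\gamma\in\SL_2(\Z)$ has bottom row $u$ modulo $N$. Put $f_u=0$ for $u\notin A_N$. Then $f_u|\gamma=f_{u\gamma}$ for $\gamma\in\SL_2(\Z)$. Therefore
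\[ \omega_f(\tau;x,y)=\sum_{(\alpha,\beta)\in A_N}\eta^{\alpha x+\beta y}f_{(\alpha,\beta)}(\tau)(x-y\tau)^{k-2}d\tau \]
is invariant when $\SL_2(\Z)$ acts simultaneously on $\tau$ and on the column vector $(x,y)$. The period polynomial and its even part are
\begin{equation}\label{eq:pf}
\rho_f(x,y)=\int_0^{i\infty}\omega_f(\tau;x,y),\qquad P_f(x,y)=\frac{\rho_f(x,y)+\rho_f(-x,y)}2.
\end{equation}

Let $W^{ev}_{k,N}$ be the space of $P\in V_{k,N}$ which are even in each variable and satisfy
\begin{equation}\label{eq:lewis}
P(x,y)=-P(y,x),\qquad P(x,y)=P(x,x+y)+P(x+y,y).
\end{equation}
For such even $P$ these are the usual period relations $P(x,y)+P(-y,x)=0$ and $P(x,y)+P(x-y,x)+P(-y,x-y)=0$. Let $B^{ev}_{k,N}\subset B_{k,N}$ consist of those $\partial D$ for which $D$ can be chosen even in each variable. Since $A_N=\Gamma_1(N)\backslash\SL_2(\Z)$, the space $V_{k,N}$ is the induced module of \cite{PP}, and the Eichler--Shimura theorem reads as follows.

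\begin{theorem}[{\cite[Theorem 2.1]{PP}}]\label{thm:ES}
The map $f\mapsto P_f$ induces an isomorphism $S_k(N)\to W^{ev}_{k,N}/B^{ev}_{k,N}$.
\end{theorem}

For $y\neq0$ put
\[ I_f(x,y)=\int_{x/y}^{i\infty}\omega_f(\tau;x,y),\qquad D_f(x,y)=\frac{I_f(x,y)+I_f(-x,y)}2. \]
For $N=1$ these are Fukuhara's weighted Dedekind symbols \cite{F}. The invariance of $\omega_f$ gives $I_f(x+y,y)=I_f(-x,-y)=I_f(x,y)$, and $I_f(x,y)-I_f(-y,x)=\rho_f(x,y)$ for $xy\neq0$. Hence $D_f$ and $P_f$ satisfy all assumptions of Lemma \ref{lem:tel}.

\begin{lemma}\label{lem:hecke}
We have $f^\sharp\in S_k(N)$ and
\[ \sum_{a,n>0}\ \sum_{h\bmod n}D_f(h,n)q^{an}=\frac{(k-2)!}{(-2\pi i)^{k-1}}\,\tau^{-k}f^\sharp\Big(\frac{-1}{N\tau}\Big). \]
\end{lemma}
\begin{proof}
Write $f_u=\sum_{l>0}c_u(l)q^{l/N}$ and put
\[ C(d,n)=\sum_{\beta\bmod N}\eta^{\beta n}c_{(-d,\beta)}(dn),\qquad\ell_n(z)=\sum_{d>0}C(d,n)d^{-z}. \]
Summing over $h$ modulo $nN$ and dividing by $N$, we find for $t>0$
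\[ \sum_{h\bmod n}\sum_{\alpha,\beta}\eta^{\alpha h+\beta n}f_{(\alpha,\beta)}\Big(\frac hn+it\Big)=n\sum_{d>0}C(d,n)e^{-2\pi dnt/N}. \]
The left side decays rapidly at $0$ and $\infty$. Its Mellin transform shows that $\ell_n$ is entire and that
\begin{equation}\label{eq:ell}
\sum_{h\bmod n}D_f(h,n)=\sum_{h\bmod n}I_f(h,n)=-(k-2)!\Big(\frac N{2\pi i}\Big)^{k-1}\ell_n(k-1).
\end{equation}

Next, for $u\in A_N$ we have $(T_jf)_u=j^{k-1}\sum_\gamma f_{u\tilde\gamma}|\gamma$. Here $\gamma$ runs over the integral matrices of determinant $j$ modulo $\SL_2(\Z)$ on the left, and $\tilde\gamma=j\gamma^{-1}$. Indeed, this is the definition of $T_j$ for $u=(0,1)$, and both sides are equivariant in $u$. For $u=(-1,0)$, upper triangular representatives give
\begin{align*}
(T_jf)_{(-1,0)}(N\tau)&=j^{k-1}\sum_{ad=j}d^{-k}\sum_{b\bmod d}f_{(-d,b)}\Big(\frac{aN\tau+b}d\Big)\\
&=\frac1N\sum_{ad=j}a^{k-1}\sum_{n>0}C(d,n)q^{an}.
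\end{align*}
The $n$-th coefficient of $T_jf$ is the $j$-th coefficient of $T_nf$. So $f^{[z]}=\sum_jj^{-z}T_jf$ equals $\sum_nL(T_nf,z)q^n$, and it continues to an entire function with values in the finite-dimensional space $S_k(N)$. We obtain
\[ (-N\tau)^{-k}f^{[z]}\Big(\frac{-1}{N\tau}\Big)=\frac1N\sum_{a,n>0}a^{k-1-z}\ell_n(z)q^{an}, \]
first for large $\Re z$ and then, coefficientwise, for all $z$. Take $z=k-1$ and use \eqref{eq:ell}.
\end{proof}

\begin{lemma}\label{lem:sharp}
The map $f\mapsto f^\sharp$ is bijective on $S_k(N)$ for $k\geq3$. For $k=2$ it has kernel $S^0(N)$ and image $S^\times(N)$.
\end{lemma}
\begin{proof}
The space $S_k(N)$ is the direct sum of the spaces $S_g=\langle g(d\tau):dN_g\mid N\rangle$, for newforms $g$ of level $N_g\mid N$. They are stable under all $T_n$, hence under $\sharp$. If $L(g,k-1)=0$, then $\sharp$ vanishes on $S_g$.

Conversely, a nonzero kernel in $S_g$ is Hecke stable, so it contains a normalized eigenform $h$ of all $T_n$, and $L(h,k-1)=0$. The Euler factors of $g$ and $h$ agree outside $N$. The inverse roots of those of $g$ have absolute value at most $p^{(k-1)/2}<p^{k-1}$, by Deligne's bound and newform theory. Hence $L(g,k-1)=0$. This is impossible for $k\geq3$, because $L(g,z)\neq0$ for $\Re z\geq(k+1)/2$ by \cite{JS}.
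\end{proof}

\section{Poles of twisted $L$-series}\label{sec:poles}

In this section $P$ is any quasi-polynomial on $\Z^2$. \emph{Functions on $\Z^d$ are taken to be zero at non-integral points.} Put
\begin{align*}
U_P(X,Y)&=P\big(\tfrac{X-Y}2,\tfrac{X+Y}2\big),\\
E_P(X,Y)&=P(Y,X)-P(X-Y,X)-P(Y,X-Y),\\
\Psi_P(X,Y)&=U_P(X,Y)-U_P\big(\tfrac X2,Y\big)-U_P\big(X,\tfrac Y2\big)+(2U_P+E_P)\big(\tfrac X2,\tfrac Y2\big).
\end{align*}
The function $\Psi_P$ plays the part that the coaction plays in \cite{BB}. The aim of this section is the following criterion.

\begin{proposition}\label{prop:crit}
If $Z(P)\in\cM+\cL$, then $\Psi_P$ is odd in $Y$.
\end{proposition}

The \emph{twist} of $\sum c(n)q^n$ by a periodic function $\kappa$ is $\sum_{n>0}c(n)\kappa(n)n^{-z}$. It is a linear combination of \emph{additive twists}, those with $\kappa(n)=e(\theta n)$, $\theta\in\Q$. All twists of cusp forms and of their derivatives are entire.

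A quasi-polynomial on $\Z$ has the form $g(x)=\sum_\xi g_\xi(x)\xi^x$ with roots of unity $\xi$ and polynomials $g_\xi$. Put $\av_xg=g_1$. If $\av_xg=0$, then $g$ is Abel summable over every half-line, and we write $\sum^*$ for these sums. In this case $\sum_{x>0}g(x)x^{-z}$ is entire, with value $\sum^*_{x>0}g(x)$ at $z=0$. The Abel sums over two complementary half-lines add up to zero, so
\begin{equation}\label{eq:seg}
\sum_{t<x<t'}g(x)=\rsum_{x>t}g(x)+\rsum_{x<t'}g(x)\qquad(t<t').
\end{equation}
For any quasi-polynomial $g$ and rational function $h$, let $\res_x(gh)$ be the coefficient of $x^{-1}$ in the expansion of $(\av_xg)h$ at infinity. It is unchanged by the substitutions $X=x+t$ and $X=2x+t$ with $t\in\Z$. The residue of $\sum_{x>0}g(x)x^{-z}$ at an integer $\sigma$ is $\res_x(gx^{-\sigma})$.

Fix $\theta\in\Q$, and a common multiple $M$ of its denominator and of four times a period of $P$. Let $p\equiv1\bmod M$ be a prime and $\chi$ a non-trivial character modulo $p$. Put
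\begin{gather*}
\kappa(n)=\chi(n)e(\theta n),\qquad\delta(a,X)=\one_{p\mid a}+\one_{p\mid X}-\frac1p,\\
G_j(\psi)=\rsum_{b>0}\rsum_{Y>0}\psi(Y)\kappa(bY)(bY)^j,
\end{gather*}
where $\psi$ is a quasi-polynomial of period $M$. All Abel sums below exist because of the factor $\chi$ and the Chinese remainder theorem.

\begin{lemma}\label{lem:polar}
Let $L(z)$ be the twist of $Z(P)(q^2)$ by $\kappa$. Up to a function holomorphic in $\Re z>0$, it equals
\begin{equation}\label{eq:model}
\sum_{j=0}^{\deg P}\binom{-z}j\sum_{a,X>0}\delta(a,X)e(\theta aX)\,G_j\big(\Psi_P(X,\cdot)\big)(aX)^{-z-j}.
\end{equation}
\end{lemma}
\begin{proof}
Write $v=(m,n)$, $w=(x,y)$, $[v,w]=2(mx+ny)$ and $K=P(x,x+y)\kappa([v,w])$. Then $L(z)=\sum K[v,w]^{-z}$. Here $x,y>0$, and $v$ runs over the open cone $C$ spanned by $u_1=(1,1)$ and $u_2=(2,1)$. A \emph{corner} $c$ is a pair of an edge of $C$ and an edge of the quadrant. We attach coordinates and a sign to each corner:
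\[
\begin{array}{c|ccccc}
c&a&b&X&Y&\epsilon\\\hline
(1,x)&2m&2(n-m)&x+y&y&-1\\
(1,y)&2n&2(m-n)&x+y&x&+1\\
(2,x)&m&2n-m&2x+y&y&+1\\
(2,y)&2n&2(m-2n)&2x+y&x&-1
\end{array}
\]
In each row $[v,w]=aX+bY$, the cone $C$ lies in $\epsilon b>0$, and $u_i/2$ has coordinates $(a,b)=(1,0)$.

Let $\Phi_c(a,b,X,Y)$ be $P(x,x+y)e(\theta[v,w])$ if $(v,w)\in\Z^4$, and $0$ otherwise. It is a quasi-polynomial of period $M$, and $K=\Phi_c\chi(aX+bY)$. We will use the following consequence of the Chinese remainder theorem, and the same rule with $a$ and $X$ exchanged:
\begin{equation}\label{eq:crt}
\av_XK=\one_{p\mid a}\chi(bY)\av_X\Phi_c,\qquad\av_X(\delta\Phi_c)=\one_{p\mid a}\av_X\Phi_c.
\end{equation}
Define
\begin{align*}
\Lambda_{c,j}(a,X)&=\rsum_{\epsilon b>0}\rsum_{Y>0}\Phi_c\,\chi(bY)(bY)^j,\\
L_c(z)&=\sum_{j=0}^{\deg P}\binom{-z}j\sum_{a,X>0}\delta(a,X)\Lambda_{c,j}(a,X)(aX)^{-z-j},\\
L^0_c(z)&=\zeta(z)\sum_{X>0,\ p\mid X}X^{-z}\av_a\Lambda_{c,0}.
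\end{align*}
The function $\Lambda_{c,j}$ is periodic in $a$, and a quasi-polynomial of degree at most $\deg P$ in $X$.

\emph{Step 1: $\sum_cL_c$ equals \eqref{eq:model}.} Since $\chi(0)=0$, we may replace $\sum^*_{\epsilon b>0}$ by $\epsilon\sum^*_{b>0}$. The table gives
\begin{equation}\label{eq:corners}
\sum_c\epsilon\,\Phi_c=\big(\one_{2\mid a}\one_{2\mid b}E_P(X,Y)+\one_{2\mid a+b}U_P(X,Y)\big)e(\theta(aX+bY)).
\end{equation}
Insert $\one_{2\mid a+b}=1-\one_{2\mid a}-\one_{2\mid b}+2\cdot\one_{2\mid a}\one_{2\mid b}$. In each term containing $\one_{2\mid a}$ replace $(a,X)$ by $(2a,X/2)$, and do likewise for $(b,Y)$. This preserves $aX$, $bY$ and $\delta$, and produces $\Psi_P$.

\emph{Step 2: the poles of $L_c-L_c^0$.} The series $L_c$ is a finite sum of products of a Dirichlet series in $a$ and one in $X$. By \eqref{eq:crt}, subtracting $L_c^0$ removes the average over $a$ from the term $j=0$. After this, all series in $a$ are holomorphic in $\Re z>0$. So in this half-plane $L_c-L_c^0$ has at most simple poles, at integers $\sigma$. The residue is $J_c(\sigma)$, where
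\[ J_c(z)=\sum_j\binom{-\sigma}j\sum_{a>0,\ p\mid a}\frac{\res_X(\Lambda_{c,j}X^{-\sigma-j})}{a^{z+j}}-\frac{\zeta(z)}p\av_a\res_X(\Lambda_{c,0}X^{-\sigma}) \]
is holomorphic in $\Re z>0$. It remains to show that $L-\sum_cL_c^0$ has at most simple poles there, at integers $\sigma$, with residues $\sum_cJ_c(\sigma)$.

\emph{Step 3: sums over one cone.} Let $\lambda(n_1u_1+n_2u_2)=\xi_1^{n_1}\xi_2^{n_2}$ be a character of finite order. Let $h$ be smooth on $\overline C\setminus\{0\}$ and homogeneous of degree $-z$. We identify $h$ with its restriction to the segment $[u_1,u_2]$. Apply the Euler--Maclaurin formula, or summation by parts if $\xi_1\neq\xi_2$, to the sum of $\lambda h$ over $n_1+n_2=n$. This expands the sum to any order in the terms $\xi_i^nn^{1-l-z}$, $l\geq0$, with coefficients and remainder controlled by finitely many derivatives of $h$.

Hence $h\mapsto\sum_{v\in C}\lambda(v)h(v)$ continues to a meromorphic family of distributions on the segment, with at most simple poles, at integers. The same holds for the quadrant. If $\lambda\neq1$, the only possible pole in $\Re z>0$ is $z=1$, with residue
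\[ \sum_{i=1,2}\one_{\xi_i=1}\,h(u_i)\rsum_{n>0}\xi_{3-i}^n. \]
For $\lambda\neq1$ put, in the coordinates of either corner at $u_i$,
\begin{gather*}
\bd_i(\lambda h)=h(u_i/2)\rsum_{\epsilon b>0}\av_a\lambda,\\
\cI(\lambda h)=\sum_{v\in C}\lambda(v)h(v)-\zeta(z)(\bd_1+\bd_2)(\lambda h).
\end{gather*}
Lattice points with equal $b$ are spaced by $2$ in $a$, so at $z=1$ the number $(\bd_1+\bd_2)(\lambda h)$ is the above residue. Thus $\cI$ is a holomorphic family of distributions in $\Re z>0$. We extend $\bd_i$ and $\cI$ linearly to finite sums $\sum_{\lambda\neq1}\lambda h_\lambda$. The values of such a sum on the lattice points of $C$ determine the $h_\lambda$, since the directions in each residue class are dense.

\emph{Step 4: the poles of $L-\sum_cL^0_c$.} As a function of $v$, $K$ is periodic with mean zero. Also $[v,w]>0$ for nonzero $v,w$ in the two closed cones. So Step 3 applies to $K[v,w]^{-z}$, and by \eqref{eq:crt}
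\[ \bd_i(K[v,w]^{-z})=\one_{p\mid X}X^{-z}\rsum_{\epsilon b>0}\chi(bY)\av_a\Phi_c. \]
Sum this over the $w$ with fixed $X$. By \eqref{eq:seg} the two ends of this segment give the two corners at $u_i$. Therefore, for large $\Re z$,
\[ L(z)-\sum_cL_c^0(z)=\sum_{x,y>0}\cI(K[v,w]^{-z}). \]
By Step 3 for the quadrant, the right side continues to $\Re z>0$ with at most simple poles, at integers $\sigma$. Distributions in different variables commute, so the residue is $\cI(H)$, where $H(v)$ is the residue of $\sum_{x,y>0}K[v,w]^{-z}$ at $z=\sigma$.

For fixed $v$, the function $K$ is a combination of terms $x^iy^l\xi_1^x\xi_2^y$ with $(\xi_1,\xi_2)\neq(1,1)$. Such a term contributes $\Gamma(z)^{-1}$ times the Mellin transform of
\[ \sum_{x>0}x^i\xi_1^xe^{-2mxt}\cdot\sum_{y>0}y^l\xi_2^ye^{-2nyt}. \]
At most one factor has a pole at $t=0$. If $\xi_1=1$, the first has polar part $i!(2mt)^{-i-1}$, and the second has Taylor series $\sum_j\frac{(-2nt)^j}{j!}\sum^*_{y>0}y^{l+j}\xi_2^y$. The case $\xi_2=1$ is symmetric. Reading off the coefficient of $t^{-\sigma}$ gives $H=H^x+H^y$ with
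\[ H^x=\rsum_{y>0}\res_x\big(K[v,w]^{-\sigma}\big),\qquad H^y=\rsum_{x>0}\res_y\big(K[v,w]^{-\sigma}\big). \]
In the coordinates of either corner $c=(i,x)$, \eqref{eq:crt} gives
\[ H^x=\one_{p\mid a}\sum_j\binom{-\sigma}ja^{-\sigma-j}\rsum_{Y>0}\res_X(\Phi_cX^{-\sigma-j})\chi(bY)(bY)^j. \]
Because of the factor $\chi(b)$, this is a sum of the kind considered in Step 3. We may compute $\cI(H^x)$ as the value of $\cI(m^{\sigma-z}H^x)$ at $z=\sigma$. Sum first over $m/2<n<m$ using \eqref{eq:seg}, and note that only $j=0$ contributes to $\bd_i$. The result is
\[ \cI(m^{\sigma-z}H^x)=2^{z-\sigma}J_{(1,x)}(z)+J_{(2,x)}(z). \]
In the same way $\cI(n^{\sigma-z}H^y)=2^{z-\sigma}(J_{(1,y)}(z)+J_{(2,y)}(z))$. Hence $\cI(H)=\sum_cJ_c(\sigma)$.
\end{proof}

Two non-vanishing statements allow us to recover the even part of $\Psi_P$ from \eqref{eq:model}.

\begin{lemma}\label{lem:lambert}
Every nonzero $G\in\cL$ has an additive twist with a pole. If $G=\sum_{a,X>0}\phi(X)X^{\sigma-1}q^{aX}$ with $\phi\neq0$ periodic and $\sigma\geq1$, some additive twist has a pole at $z=\sigma$.
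\end{lemma}
\begin{proof}
Let $G=\sum c(n)q^n$ be given by a quasi-polynomial of period $M'$. (In the second case $G\neq0$ by M\"obius inversion.) Choose $d$, composed of primes dividing $M'$, such that $c(dn)\neq0$ for some $n$ prime to $M'$. For all $n$ prime to $M'$ we have a finite sum of Dirichlet convolutions
\[ c(dn)=\sum_{\lambda,\mu}C_{\lambda\mu}(\lambda*\mu)(n). \]
Here $\lambda,\mu$ run over the functions $n^j\omega(n)$, with $j\geq0$ and $\omega$ a character modulo $M'$, and the matrix $(C_{\lambda\mu})$ is symmetric and nonzero. Choose $\lambda_0=n^i\omega$ with nonzero row and $i$ maximal. In the second case $i=\sigma-1$.

Suppose all twists of $G$ are regular at $z=i+1$. Then so is
\[ \sum_{(n,M')=1}c(dn)\bar\omega(n)n^{-z}=\sum_{\lambda,\mu}C_{\lambda\mu}L(z,\lambda\bar\omega)L(z,\mu\bar\omega), \]
and so is this series with the Euler factors at a prime $\ell\nmid M'$ removed. At $z=i+1$ the function $L(z,\lambda_0\bar\omega)$ has a simple pole. The other $L(z,\mu\bar\omega)$ which occur are finite and nonzero there. So $C_{\lambda_0\lambda_0}=0$, and comparing the residues with and without the factors at $\ell$ gives
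\[ \sum_{\mu\neq\lambda_0}C_{\lambda_0\mu}L(i+1,\mu\bar\omega)\,\mu(\ell)=0\qquad\text{for all primes }\ell\nmid M'. \]
By Dirichlet's theorem the $\mu$ are linearly independent on these primes. So the row of $\lambda_0$ vanishes, a contradiction.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $\psi$ be a quasi-polynomial of period $M$.
\begin{enumerate}[i)]
\item If $\psi$ is odd, then $G_j(\psi)=0$ for all $j\geq0$.
\item If $\psi$ is even and $G_0(\psi)=0$ for all large primes $p\equiv1\bmod M$ and all non-trivial $\chi$ modulo $p$, then $\psi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) The Abel sums over $b,Y>0$ and over $b,Y<0$ are equal, and the summand changes sign under $(b,Y)\mapsto(-b,-Y)$.

ii) Suppose $\psi\neq0$ has degree $d-1$, and write
\[ \psi(Y)e(\theta bY)=\sum_{s=1}^d\frac{Y^{s-1}}{(s-1)!}\sum_{g,g'\bmod M}\phi_s(g,g')\,e\Big(\frac{gb+g'Y}M\Big). \]
For $0<|h|<p/2$ let $A_{s,g}(h)$ be the symmetric sum of $l^{-s}$ over all integers $l$ with $l\equiv g\bmod M$ and $l\equiv h\bmod p$. Then
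\begin{equation}\label{eq:A}
A_{s,g}(h)=\one_{h\equiv g\,(M)}\,h^{-s}+O(1/p).
\end{equation}
Expand $\chi$ in additive characters and use the Lipschitz formula $F_s(e(t))=(-2\pi i)^{-s}\sum_{l\in\Z}(t+l)^{-s}-\frac12\delta_{s,1}$. With the Gauss sum $\mathfrak g(\bar\chi)$ this gives
\[ \rsum_{Y>0}\chi(Y)e\Big(\frac{gY}M\Big)\frac{Y^{s-1}}{(s-1)!}=\frac{\chi(M)}{\mathfrak g(\bar\chi)}\Big(\frac{pM}{-2\pi i}\Big)^s\sum_{h\in\mathbb F_p^\times}\bar\chi(h)A_{s,g}(h). \]
So, with $*$ the convolution on $\mathbb F_p^\times$, the function
\[ \sum_{s,g,g'}\Big(\frac{pM}{-2\pi i}\Big)^{s-d}\phi_s(g,g')\,A_{1,g}*A_{s,g'} \]
is orthogonal to all non-trivial characters. It thus equals its mean, which is $O(p^{-1}\log^2p)$ by \eqref{eq:A}.

Evaluate it at a fixed integer $n\neq0$. In the sum over $h_1h_2\equiv n\bmod p$, the terms with $\max(|h_1|,|h_2|)>p^{1/3}$ contribute $O(p^{-1/6})$, by \eqref{eq:A} and Cauchy--Schwarz. For large $p$ the other terms have $h_1h_2=n$. Letting $p\to\infty$ we get
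\[ \sum_{h_1h_2=n}\phi_d(h_1,h_2)h_2^{1-d}=0. \]
As $\psi$ is even, the summand is invariant under $(h_1,h_2)\mapsto(-h_1,-h_2)$. Hence, for all four choices of signs and $\Re z<0$,
\[ \sum_{h_1,h_2>0}\phi_d(\pm h_1,\pm h_2)h_1^{z-1}h_2^{z-d}=0. \]
By Hurwitz's formula, the continuation of $\sum_{b>0}e(gb/M)b^{-z}$ is a combination of the two series $\sum_{0<h\equiv\pm g}h^{z-1}$, with coefficients independent of $g$. Apply this in $b$ and in $Y$. If $\psi^{\rm top}$ is the part of $\psi$ of degree $d-1$, we find that $\sum_{b,Y>0}\psi^{\rm top}(Y)e(\theta bY)(bY)^{-z}$ vanishes identically. So $\sum_{Y\mid n}\psi^{\rm top}(Y)=0$ for all $n>0$, and $\psi^{\rm top}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Quasimodular forms are combinations of derivatives of modular forms and of $E_2$ (\cite[Proposition 20]{Z}). The Eisenstein series for $\Gamma_1(N')$ lie in $\C+\cL$ (\cite[Chapter 4]{DS}), and so do their derivatives. So $Z(P)(q^2)$ is the sum of a constant, a Lambert series and derivatives of cusp forms. For large $p$ the twist of a Lambert series by $\kappa$ is a sum of products of two entire series, since $\chi(ab)=\chi(a)\chi(b)$. By Lemma \ref{lem:polar}, the series \eqref{eq:model} is therefore holomorphic in $\Re z>0$, for every $\theta$, all large $p\equiv1\bmod M$ and all non-trivial $\chi$.

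By Lemma \ref{lem:indep} i) we may replace $\Psi_P$ in \eqref{eq:model} by its part which is even in $Y$. Suppose this part is nonzero. Write it as $\sum_ig_i(X)\psi_i(Y)$, with quasi-polynomials of the same period as $\Psi_P$ and with the $\psi_i$ even and linearly independent. Let $\sigma-1$ be the largest degree of the $g_i$, and let $\phi_i(X)X^{\sigma-1}$ be the part of $g_i$ of that degree. Put
\[ L_{i,\theta}(z)=\sum_{a,X>0}\phi_i(X)X^{\sigma-1}e(\theta aX)(aX)^{-z}. \]
The terms of \eqref{eq:model} with $j\geq1$, or of lower degree in $X$, converge absolutely near $z=\sigma$. Since $p\equiv1\bmod M$, the others add up to
\[ \big(p^{-z}+p^{\sigma-1-z}-p^{-1}\big)\sum_iG_0(\psi_i)L_{i,\theta}(z). \]
The first factor equals $p^{-\sigma}\neq0$ at $z=\sigma$. Let $c_i$ be the coefficient of a fixed negative power of $z-\sigma$ in $L_{i,\theta}$. It does not depend on $p$ or $\chi$, and $G_0(\sum_ic_i\psi_i)=0$. By Lemma \ref{lem:indep} ii) all $c_i$ vanish. So all $L_{i,\theta}$ are regular at $\sigma$, for every $\theta$. Lemma \ref{lem:lambert} now gives $\phi_i=0$ for all $i$, contrary to the choice of $\sigma$.
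\end{proof}

\section{Modular forms as $q$-analogues of level $N$}\label{sec:proofs}

We first solve the linear equation given by Proposition \ref{prop:crit}.

\begin{lemma}\label{lem:anti}
If $P\in V_{k,N}$ and $\Psi_P$ is odd in $Y$, then $P(x,y)=-P(y,x)$ and $E_P$ is odd in $Y$.
\end{lemma}
\begin{proof}
Put $U^+(X,Y)=U_P(X,Y)+U_P(X,-Y)$ and define $E^+$ likewise. Then $U^+=U_{P'}$ with $P'(x,y)=P(x,y)+P(y,x)$, so it suffices to prove $U^+=0$. Fix $i,j$. For $\mu,\nu\in\Q/\Z$ let $\rho(\mu,\nu)$ and $\rho'(\mu,\nu)$ be the coefficients of $X^iY^je(\mu X+\nu Y)$ in $U^+$ and $E^+$. The hypothesis says
\begin{equation}\label{eq:rho}
\rho(\mu,\nu)-\frac{\rho(2\mu,\nu)}{2^{i+1}}-\frac{\rho(\mu,2\nu)}{2^{j+1}}+\frac{(2\rho+\rho')(2\mu,2\nu)}{2^{i+j+2}}=0.
\end{equation}
Let $2^t$ and $2^{o(\mu)}$ be the exact powers of $2$ in $N$ and in the order of $\mu$. As $E^+\in V_{k,N}$, we have $\rho'(\mu,\nu)=0$ unless $\max(o(\mu),o(\nu))=t$. The number $\rho(\mu,\nu)$ depends only on $(\mu-\nu,\mu+\nu)$, and vanishes unless this pair has order $N$. This leaves three cases.

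(a) $o(\mu)=o(\nu)=t+1$. Apply \eqref{eq:rho} at $(\mu',\nu)$ with $2\mu'=\mu$. All terms but the second vanish, so $\rho(\mu,\nu)=0$.

(b) $o(\mu)=o(\nu)=t=0$. Then $\rho(\mu,\nu)=\rho(\mu+\frac12,\nu+\frac12)=0$ by (a).

(c) $o(\mu)=t>o(\nu)$, or the same with $\mu,\nu$ exchanged. In the first case \eqref{eq:rho} reads $\rho(\mu,\nu)=2^{-j-1}\rho(\mu,2\nu)$, and $(\mu,2\nu)$ is of the same kind. Since $\rho$ is bounded, iteration gives $\rho(\mu,\nu)=0$. The second case is symmetric.
\end{proof}

\begin{lemma}\label{lem:solve}
If $P\in V_{k,N}$ is antisymmetric and $E_P$ is odd in $Y$, then $P\in W^{ev}_{k,N}+B_{k,N}$.
\end{lemma}
\begin{proof}
If $D(x+y,y)=D(x,y)$, then
\begin{equation}\label{eq:ED}
E_{\partial D}(X,Y)=D(Y,X)-D(-Y,X).
\end{equation}
Antisymmetry gives $E_P(X,X-Y)=-E_P(X,Y)$. So $D(x,y)=\frac12E_P(y,x)$ is odd in $x$ and invariant under $x\mapsto x+y$. After subtracting $\partial D$ we may assume $E_P=0$, that is, $P$ satisfies \eqref{eq:lewis}.

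These equations at $(x,y)$ and at $(-x,x+y)$ give
\[ P(x,x+y)-P(x,y)=P(y,x+y)=P(-x,x+y)-P(-x,y). \]
Write $P=P^{ee}+P^{eo}+P^{oe}+P^{oo}$ according to the parities in $x$ and $y$. We have just shown that $P^{oe}+P^{oo}$ is invariant under $y\mapsto y+x$. Hence so are $P^{oe}$ and $P^{oo}$.

Since $P^{oo}$ is antisymmetric, it is then invariant under $\SL_2(\Z)$. It vanishes on the axes, so it is zero. The function $P^{eo}(x,y)=-P^{oe}(y,x)$ is invariant under $x\mapsto x+y$, and $P^{eo}+P^{oe}=\partial P^{eo}\in B_{k,N}$. By \eqref{eq:ED} this function satisfies \eqref{eq:lewis}. Therefore $P^{ee}\in W^{ev}_{k,N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Apply \eqref{eq:tel2} to $D_f$ and $P_f$, and use Lemma \ref{lem:hecke}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
i) The condition is sufficient by Theorem \ref{thm:1} and Lemma \ref{lem:B}. Conversely, let $Z(P)\in\cM+\cL$. The map $P\mapsto\Psi_P$ preserves degrees, so by Proposition \ref{prop:crit} each $\Psi_{P_k}$ is odd in $Y$. Lemmas \ref{lem:anti} and \ref{lem:solve} and Theorem \ref{thm:ES} give the $f_k$. If $P_f=\partial D\in B_{k,N}$, then $P_f=\partial D^{ee}\in B^{ev}_{k,N}$ and so $f=0$. This proves uniqueness.

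ii) In the situation of i), $Z(P)\equiv\sum_kg_k$ modulo $\cL$, where $g_k\in S_k(N)$ is a nonzero constant times $\tau^{-k}f_k^\sharp(-1/(N\tau))$. All twists of $\sum_kg_k$ are entire, so by Lemma \ref{lem:lambert} this sum lies in $\cL$ only if it is zero. Forms of different weights are linearly independent, so this means $f_k^\sharp=0$ for all $k$. Now apply Lemma \ref{lem:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Part i) follows from Theorem \ref{thm:2} and Lemma \ref{lem:B}.

For ii), a cusp form congruent to some $Z(P)$ equals the above sum $\sum_kg_k$ by Lemma \ref{lem:lambert}, hence equals one $g_k$. Lemma \ref{lem:sharp} describes the possible $f_k^\sharp$. The Fricke operator is bijective on $S_k(N)$. It preserves $S^\times(N)$, because it maps $S_g$ onto the space belonging to the newform with complex conjugate coefficients.

For iii), $Z(P)=0$ forces $P=\sum_{k\geq3}c_k(y^{k-2}-x^{k-2})$. If $k$ is maximal with $c_k\neq0$, then by Lemma \ref{lem:lim} $t^kZ(P)$ tends to $c_k$ times a positive number, a contradiction.
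\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2}]
We have
\[ \sum_{-n/2<h\leq n/2}P_f(h,n)=n^{k-1}\sum_{\beta\in(\Z/N\Z)^\times}\eta^{\beta n}\int_{-1/2}^{1/2}P_f^{0,\beta}(x,1)\,dx+O(n^{k-2}). \]
Put $q=\eta^{-1}e^{-t}$ in Theorem \ref{thm:1}, multiply by $t^k$ and let $t\to0$. The cusp form tends to zero, and Lemma \ref{lem:lim} gives the other limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Apply \eqref{eq:tel2} with $D=y^{k-2}$ and $P=y^{k-2}-|x|^{k-2}$. By the binomial theorem, $Z(P)=(k-2)!\sum_{r\geq1,s\geq2}\zav_q(r,s)$, summed over $r+s=k$.
\end{proof}

We close with an example of odd weight and with two remarks on the scope of Theorem \ref{thm:2}.

\begin{ex}
Let $\chi_{-4}$ be the odd character modulo $4$, and let $P(x,y)=g(x,y)-g(y,x)$ with
\[ g(x,y)=\chi_{-4}(y)\,y\cdot\begin{cases}8y^2-5x^2&x\equiv0\bmod4,\\3y^2-15x^2&x\text{ odd},\\15x^2-12y^2&x\equiv2\bmod4.\end{cases} \]
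Substitution in \eqref{eq:lewis} shows $P\in W^{ev}_{5,4}$. The space $S_5(4)$ has dimension one, and $B^{ev}_{5,4}$ is spanned by $\partial(\chi_{-4}(y)y^3)$. By Theorems \ref{thm:ES} and \ref{thm:1} and by \eqref{eq:tel2}, $2Z(P)+R(P)$ is a cusp form plus a multiple of $\sum_{a,n}\chi_{-4}(n)n^4q^{an}$. It begins with $8q-32q^2$, so
\[ 8q\prod_{n>0}(1-q^n)^4(1-q^{2n})^2(1-q^{4n})^4=2Z(P)+R(P). \]
\end{ex}

\begin{remark}
It is left open in \cite{B} whether the formulas there can be reduced to odd $r$ and $s$, as in \cite{GKZ}. For the $q$-series this is impossible: no nonzero combination of the $\zav_q(r,s)$ with $r,s$ odd lies in $\cM+\cL$. Indeed, by Theorem \ref{thm:2} the corresponding polynomial $P$ is antisymmetric and even in each variable. It satisfies $P(x,x+y)=P(x,x-y)=P(x,y-x)$. So it does not depend on its second variable, and hence vanishes. We make no claim about linear independence of the real numbers $\zav(r,s)$.
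\end{remark}

\begin{remark}
The proof of Lemma \ref{lem:anti} uses only the power of $2$ in $N$. So Theorem \ref{thm:2} i) holds componentwise for combinations of several levels with the same $2$-part, for instance all odd levels at once. It fails for arbitrary combinations of levels, as we now show.

Let $P$ be any quasi-polynomial with $P(-x,-y)=-P(x,y)$. We claim that
\begin{equation}\label{eq:parity}
2Z(P)(q^2)\equiv\sum_{a,b,X,Y>0}\big(\Psi_P(X,Y)+\Psi_P(X,-Y)\big)q^{aX+bY}\pmod\cL.
\end{equation}
Take $(v,w)\in\Z^4$ with $[v,w]>0$ such that no coordinate in the table of Section \ref{sec:poles} vanishes. Then $aX$ and $bY$ are never both negative, so
\begin{align*}
\sum_c\epsilon\sgn(a)\one_{aX>0,\,bY>0}&=\tfrac12\sum_c\epsilon\big(\sgn X+\sgn(abY)\big)\\
&=\tfrac12\big(\sgn(m-n)+\sgn(2n-m)\big)\big(\sgn(nx)+\sgn(my)\big).
\end{align*}
This is $\pm2$ if $\pm(v,w)\in C\times\Z_{>0}^2$, and $0$ otherwise. Multiply by $P(x,x+y)q^{[v,w]}$, sum, and transform \eqref{eq:corners} with $\theta=0$ as in Step 1. This gives \eqref{eq:parity} up to the omitted terms. In those, one of $v,w$ lies on one of finitely many rays, and the other runs over a rational cone which meets each level set of $[v,w]$ in finitely many points. They therefore form a Lambert series.

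Now let $P\in V_{5,1}\oplus V_{5,2}$ be given by
\[ 3x^2(x-y),\qquad xy(3x-2y),\qquad xy(2x-3y),\qquad(y-2x)(y^2-x^2) \]
on the classes $(0,0),(0,1),(1,0),(1,1)$ modulo $2$. In the notation of Lemma \ref{lem:anti}, $U^+=3XY^2\one_{2\mid X}\one_{2\mid Y}$. On the same four classes of $(X,Y)$, the function $E^+$ is $-12$, $-12$, $-18$, $-24$ times $XY^2$. Hence $\Psi_P$ is odd in $Y$, and $Z(P)\in\cL$ by \eqref{eq:parity}. But $P$ is not antisymmetric, whereas all $P_f$ and all $\partial D$ are.

For arbitrary mixed levels, Proposition \ref{prop:crit} thus gives a necessary condition, and \eqref{eq:parity} shows that it is sufficient when $P(-x,-y)=-P(x,y)$. We have not proved its sufficiency for mixed levels when $P(-x,-y)=P(x,y)$.
\end{remark}

\begin{thebibliography}{GKZ}
\bibitem[B]{B} H. Bachmann, \emph{Modular forms and $q$-analogues of modified double zeta values}, arXiv:1808.09674.
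\bibitem[BB]{BB} H. Bachmann, A. Burmester, \emph{A coproduct for multiple Eisenstein series}, arXiv:2612.10662.
\bibitem[BG1]{BG1} L. Borisov, P. Gunnells, \emph{Toric modular forms and nonvanishing of $L$-functions}, J. Reine Angew. Math. 539 (2001), 149--165.
\bibitem[BG2]{BG2} L. Borisov, P. Gunnells, \emph{Toric modular forms of higher weight}, J. Reine Angew. Math. 560 (2003), 43--64.
\bibitem[DS]{DS} F. Diamond, J. Shurman, \emph{A first course in modular forms}, Springer, 2005.
\bibitem[F]{F} S. Fukuhara, \emph{Hecke operators on weighted Dedekind symbols}, arXiv:math/0412090.
\bibitem[GKZ]{GKZ} H. Gangl, M. Kaneko, D. Zagier, \emph{Double zeta values and modular forms}, in: Automorphic forms and zeta functions, World Scientific, 2006, 71--106.
\bibitem[He]{He} H. Heilbronn, \emph{On the average length of a class of finite continued fractions}, in: Number Theory and Analysis, Plenum, 1969, 87--96.
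\bibitem[Hi]{Hi} M. Hirose, \emph{Colored double zeta values and modular forms of general level}, arXiv:2205.08507.
\bibitem[JS]{JS} H. Jacquet, J. Shalika, \emph{A non-vanishing theorem for zeta functions of $\GL_n$}, Invent. Math. 38 (1976), 1--16.
\bibitem[Man]{Man} Yu. I. Manin, \emph{Periods of parabolic forms and $p$-adic Hecke series}, Math. USSR Sb. 21 (1973), 371--393.
\bibitem[Me]{Me} L. Merel, \emph{Universal Fourier expansions of modular forms}, in: Lecture Notes in Math. 1585, Springer, 1994, 59--94.
\bibitem[PP]{PP} V. Pa\c sol, A. Popa, \emph{Modular forms and period polynomials}, Proc. Lond. Math. Soc. 107 (2013), 713--743; arXiv:1202.5802.
\bibitem[T1]{T1} K. Tasaka, \emph{Hecke eigenform and double Eisenstein series}, arXiv:1811.03887.
\bibitem[T2]{T2} K. Tasaka, \emph{Catalogue of modular relations for double zeta values}, arXiv:2308.14382.
\bibitem[YZ]{YZ} H. Yuan, J. Zhao, \emph{Multiple divisor functions and multiple zeta values at level $N$}, arXiv:1408.4983.
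\bibitem[Z]{Z} D. Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of modular forms, Springer, 2008, 1--103.
\end{thebibliography}

\end{document}
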